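# Tensor Regression with Adaptive Queries: Sharp Trade-offs, an Unconditional Statistical-computational Gap, and the Necessity of Over-parameterization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many samples an iterative algorithm needs for low-rank tensor regression of order $d\ge3$ and dimension $p$ under Gaussian design. Riemannian optimization, factorized gradient descent and alternating least squares all access the covariates through adaptively chosen linear features. We consider every algorithm that uses $s$ such features in total, with unlimited memory and computation. For $p\le s\le p^{(d+1)/2}$, we prove that the optimal sample size for rank-one tensors is
$$\frac{p^d}{\sqrt{\min(s,p^{\lfloor d/2\rfloor})\min(s,p^{\lceil d/2\rceil})}}$$
up to a factor $p^{o(1)}$. The lower bound uses no complexity conjecture and holds without noise. In particular, none of these algorithms succeeds with $p^{d/2-\varepsilon}$ samples, and for even $d$ the required number of features jumps by a polynomial factor at $n=p^{d/2}$. It also follows that over-parameterization is necessary: a fast, randomly initialized method needs $p^{d-1-o(1)}$ samples at the true rank, and it can reach $p^{d/2}$ only with input rank at least $p^{\lceil d/2\rceil/d-o(1)}$.

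**Keywords:** tensor regression, over-parameterization, Riemannian optimization, statistical-computational gap, query complexity.

## 1. Introduction

Consider the scalar-on-tensor regression model
$$y_i=\langle \mathcal A_i,\mathcal X^*\rangle+\epsilon_i,\qquad i=1,\dots,n. \tag{1}$$
The covariates $\mathcal A_i\in\mathbb R^{p\times\cdots\times p}$ have order $d\ge 3$ and i.i.d. $N(0,1)$ entries. The errors are i.i.d. $N(0,\sigma^2)$, where $\sigma=0$ is allowed. The parameter $\mathcal X^*$ has low rank, and we normalize $\|\mathcal X^*\|_{\rm F}=1$.

For bounded rank and noise, order $p$ samples suffice statistically (Mu et al., 2014), while known efficient methods need order $p^{d/2}$. Luo and Zhang (2024) supported this gap with a lower bound for low-degree polynomials. They also proved that Riemannian gradient descent (RGD) and Riemannian Gauss-Newton (RGN) succeed with order $p^{d/2}$ samples for any input Tucker rank $r\le\sqrt p$, after a spectral initialization. In this sense, moderate over-parameterization costs nothing.

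### 1.1 Central Questions

The step from low-degree polynomials to general algorithms is a conjecture, and general forms of it have been refuted (Buhai et al., 2025; Mao, 2026). This raises the first question.

> *1. Can the threshold $p^{d/2}$ be proved, with no conjecture, for a class of algorithms that contains the usual iterative methods?*

The spectral initialization works with all $p^d$ coordinates, whereas an iteration at rank $r$ has only about $r^d+pr$ parameters. It is unclear how much of this size is needed.

> *2. What is the optimal trade-off among sample size, number of parameters and number of iterations? Is over-parameterization necessary to reach $p^{d/2}$?*

### 1.2 Our Contributions

**(A sharp trade-off)** We count the total number $s$ of linear features of the covariates that an algorithm evaluates, and call them queries. An algorithm with $T$ iterations and $df$ parameters makes about $T\cdot df$ queries. Theorems 1 and 2 determine the optimal sample size in Table 1.

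| Order | Number of queries | Optimal sample size |
|---|---|---|
| any $d$ | $p\le s\le p^{\lfloor d/2\rfloor}$ | $p^d/s$ |
| odd $d$ | $p^{(d-1)/2}\le s\le p^{(d+1)/2}$ | $p^{(3d+1)/4}/\sqrt s$ |
| even $d$ | $p^{d/2}\le s\le p^{(d+1)/2}$ | $p^{d/2}$ |

*Table 1. Optimal sample size for rank-one tensors and bounded $\sigma$, up to $p^{o(1)}$. For $d=3$ the law is $n^2s=p^5$.*

**(An unconditional gap)** With $p^{d/2-\varepsilon}$ samples, even $p^{(d+1)/2}$ queries and unlimited computation give no correlation with $\mathcal X^*$. For even $d$, about $p^{d/2}$ queries suffice just above the threshold. The conjectured computational limit therefore appears as a provable discontinuity in query complexity.

**(Necessity of over-parameterization)** From a data-independent start, a method with $p^{o(1)}$ iterations can reach $n=p^{d/2}$ only at input rank $p^{\lceil d/2\rceil/d-o(1)}$ or more. For odd $d$, this is beyond the cost-free range $r\le\sqrt p$.

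**(New technical tools)** The answers to $s$ typical queries carry about $ns/p^d$ nats of information on $\mathcal X^*$. Showing that this amount is small can only give the first row of Table 1. In the other two rows the algorithm gains polynomially many nats, and we must show that it cannot use them. We do so by controlling operator norms of posterior moment matrices.

### 1.3 Related Prior Work

The closest work is Dudeja and Hsu (2024). For asymmetric tensor PCA, they showed that the product of sample size, number of passes and memory must be at least about $p^d$, and they interpreted this as a need for over-parameterization. The first row of Table 1 has the same form. Their model allows nonlinear compression with bounded memory, and ours allows linear queries with unbounded memory, so neither contains the other. A product bound falls below $p^{d/2}$ once $s>p^{d/2}$ and does not capture the odd-order trade-off. To our knowledge, the last two rows are the first lower bounds of this type that go beyond the product.

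Adaptive linear queries were studied for sparse vectors by Arias-Castro et al. (2013), and for matrices by Simchowitz et al. (2018) and Kacham and Woodruff (2023). Barriers for particular local dynamics and for first-order methods appear in Ben Arous et al. (2020) and Celentano et al. (2020). Other evidence for tensor gaps includes statistical query bounds (Diakonikolas et al., 2023) and average-case reductions (Bresler and Harbuzova, 2026).

We borrow several ideas. Freezing a hypothesis once its likelihood is large follows the truncation in Raz (2017). We use standard decoupling (de la Peña and Giné, 1999), Rademacher–Menshov chaining, and the martingale inequalities of Pisier and Xu (1997). Our algorithm applies the unfolding method of Richard and Montanari (2014) to a sub-tensor.

### 1.4 Organization of the Paper

Section 2 defines the query model. Section 3 gives the main theorems, and Section 4 applies them to over-parameterized methods. Section 5 presents the technical tools and Section 6 concludes. All proofs are in Supplements A–C.

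### 1.5 Notation and Preliminaries

Let $N=p^d$ and $\tilde n=n/(1+\sigma^2)$. We identify tensors with vectors in $\mathbb R^N$. The order $d$ is fixed, limits are taken as $p\to\infty$, and $C$ denotes a constant depending only on $d$. For matrices, $\|\cdot\|$ is the operator norm. For $K\subseteq[d]$, $\mathrm{tr}_K$ is the partial trace over the modes in $K$, and $\mathbf 1_K\in\{0,1\}^d$ is the indicator vector. We write $\mathbf 1=\mathbf 1_{[d]}$.

Let $\pi$ be the uniform distribution of $x=(x_1,\dots,x_d)\in(\{\pm1\}^p)^d$, and let
$$\mathcal X(x)=N^{-1/2}x_1\circ\cdots\circ x_d .$$
We write $\mathcal X^*\sim\pi$ for this random rank-one tensor. Finally,
$$n_*(s)=\frac{N}{\sqrt{\min(s,p^{\lfloor d/2\rfloor})\min(s,p^{\lceil d/2\rceil})}}.$$

## 2. The Query Model and Iterative Algorithms

**Definition 1 (Query Algorithm).** An *$s$-query algorithm* sees all responses $y_1,\dots,y_n$. For $l=1,\dots,s$, it chooses a tensor $\mathcal V_l$ and receives
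$$\mathscr A(\mathcal V_l)=\big(\langle\mathcal A_1,\mathcal V_l\rangle,\dots,\langle\mathcal A_n,\mathcal V_l\rangle\big)\in\mathbb R^n .$$
Each query, and the final estimate $\widehat{\mathcal X}$, may be any measurable function of the responses, the earlier answers and private randomness.

An iteration of RGD or RGN at Tucker rank $r$ uses $\mathscr A$ only on the tangent space at the current iterate. That space contains the iterate and has dimension at most
$$df=r^d+dpr .$$
Hence $T$ iterations make at most $T\cdot df$ queries, including exact line searches and least squares solves.

The same count applies, up to a constant, to gradient descent on a Tucker factorization, its preconditioned versions, alternating least squares and blockwise Gibbs sampling. Each uses $\mathscr A$ only on the current tensor and its partial derivatives in the parameters. Step sizes, penalties, restarts and reuse of samples are unrestricted.

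**Remark 1 (Scope).** The number $s$ is not a running time. Forming the full tensor $\sum_i y_i\mathcal A_i$, as the usual spectral initialization does, takes $N$ queries. Our lower bounds do not cover such methods, and they do not rule out all polynomial-time algorithms.

## 3. Theory of the Sample–Query Trade-off

**Theorem 1 (Lower Bound).** *Fix $d\ge3$ and $\varepsilon>0$. Suppose $p\le s\le p^{(d+1)/2}$, $\sigma\ge0$ and*
$$\tilde n\le p^{-\varepsilon}n_*(s).$$
*If $\mathcal X^*\sim\pi$, then uniformly over all $s$-query algorithms,*
$$\mathbb E\,\frac{\langle\widehat{\mathcal X},\mathcal X^*\rangle^2}{\|\widehat{\mathcal X}\|_{\rm F}^2}=o(1),\qquad\text{and hence}\qquad \mathbb E\|\widehat{\mathcal X}-\mathcal X^*\|_{\rm F}^2\ge1-o(1).$$
*The ratio is read as zero when $\widehat{\mathcal X}=0$.*

**Remark 2 (Higher Rank and Tensor Responses).** Theorem 1 bounds the minimax risk over every class that contains the unit rank-one tensors. It also holds for tensor-on-tensor regression with any number of response modes. Indeed, for a known unit rank-one tensor $\mathcal W$, responses with parameter $\mathcal X^*\circ\mathcal W$ can be simulated from (1).

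**Remark 3 (More Queries).** Fix $\gamma<d(d+1)/(d+2)$. For $p^{(d+1)/2}\le s\le p^\gamma$, Theorem 1 holds with $n_*(s)$ replaced by $Ns^{-d/(d+1)}$; see Supplement A.1. This is still polynomially larger than $p$. We do not claim that it is sharp.

The matching algorithm runs a power iteration on one unfolding of a sub-tensor. Let $D_1$ and $D_2$ be the largest integers of the form $p^aq$, with $a\ge 0$ and $q\in[p]$, that do not exceed $\min(s,p^{\lfloor d/2\rfloor})$ and $\min(s,p^{\lceil d/2\rceil})$ respectively. Then $p\le D_1\le D_2\le s$ and $N/\sqrt{D_1D_2}\le 2n_*(s)$.

**Algorithm 1 (Sub-tensor Power Iteration).** Let $T=\lceil d\log_2p\rceil$. Split the sample into $2dT+1$ equal batches, and rotate each mode by an independent Haar orthogonal matrix.

1. For each $k\in[d]$, do the following.
   - Choose a set $L\ni k$ of $\lfloor d/2\rfloor$ modes. Choose $q_1,\dots,q_d\in[p]$ with $q_k=p$, $\prod_{l\in L}q_l=D_1$ and $\prod_{l\notin L}q_l=D_2$.
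   - For a batch, let $\mathbf B$ be the restriction of $\sum_i y_i\mathcal A_i/(\sum_i y_i^2)^{1/2}$ to $[q_1]\times\cdots\times[q_d]$, unfolded as a $D_1\times D_2$ matrix with rows indexed by $L$.
   - Start from a uniform unit vector $w\in\mathbb R^{D_1}$. Repeat $T$ times, with a fresh batch for each product: $z\leftarrow \mathbf B^\top w/\|\mathbf B^\top w\|$ and then $w\leftarrow\mathbf Bz/\|\mathbf Bz\|$.
   - Let $\hat u_k$ be the leading left singular vector of the mode-$k$ unfolding of $w$.
2. Let $\widehat{\mathcal U}=\hat u_1\circ\cdots\circ\hat u_d$. Multiply it by the average of $y_i\langle\mathcal A_i,\widehat{\mathcal U}\rangle$ over the last batch, undo the rotations, and output the result.

The matrices $\mathbf B$ are never formed. The two products take $D_2$ and $D_1$ queries.

**Theorem 2 (Upper Bound).** *Suppose $p\le s\le p^{(d+1)/2}$ and $\tilde n\ge C(\log p)^{d+4}n_*(s)$. Algorithm 1 runs in polynomial time and makes at most $Cs\log p$ queries. Uniformly over unit rank-one tensors $\mathcal X^*$, its output satisfies $\|\widehat{\mathcal X}-\mathcal X^*\|_{\rm F}\to0$ in probability.*

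**Remark 4 (Local Refinement).** This output meets the initialization condition for RGN in Theorem 2 of Luo and Zhang (2024). RGN at rank one then converges to the optimal error $O(\sigma\sqrt{p/n})$, using $O(p)$ queries per iteration.

## 4. Applications to Over-parameterized Methods

**Corollary 1 (Over-parameterization Is Necessary).** *Consider any method of Section 2, run for $T$ iterations at input Tucker rank $r$ from a data-independent initialization. Suppose that under $\mathcal X^*\sim\pi$ the expected squared correlation in Theorem 1 stays bounded away from zero. Then, even if $\sigma=0$:*

1. *If $T,r\le p^{o(1)}$, then $n\ge p^{d-1-o(1)}$.*
2. *If $n\le p^{d/2+o(1)}$, then $T\cdot df\ge p^{\lceil d/2\rceil-o(1)}$. In particular, $T\le p^{o(1)}$ forces $r\ge p^{\lceil d/2\rceil/d-o(1)}$.*
3. *If $d$ is odd, $T\le p^{o(1)}$ and $df\le n$, then $n\ge p^{d/2+1/6-o(1)}$.*

**Remark 5 (Third-order Tensors versus Matrices).** For $d=3$, a fast method needs about $p^2$ samples at the true rank. It needs about $p^{5/3}$ samples at every rank for which the parameters do not outnumber the samples. Reaching $p^{3/2}$ requires rank about $p^{2/3}$, where there are more parameters than samples. For matrices the formula gives $n_*(p)=p$, so no such effect appears.

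## 5. Technical Contributions

**Adaptive Queries to a Spiked Tensor.** The core of Theorem 1 is the following statement. It is also a query lower bound for tensor PCA, since orthonormal queries to a spiked Gaussian tensor give observations of this form.

**Theorem 3 (Adaptive Queries Miss the Spike).** *Fix $\varepsilon>0$ and let $\mathcal X^*\sim\pi$. An algorithm adaptively chooses orthonormal tensors $\mathcal V_1,\dots,\mathcal V_s$ and observes $\lambda\langle\mathcal V_l,\mathcal X^*\rangle+g_l$, with i.i.d. $g_l\sim N(0,1)$. Suppose that for some $\theta\in[1,p]$,*
$$\kappa_k:=\frac{\lambda^2\min(s,p^k)}{N}\le p^{-\varepsilon}\,\theta^{\min(1,\,2k-d)},\qquad k=0,\dots,d. \tag{2}$$
*Then, uniformly over algorithms,*
$$\mathbb P\Big(\lambda^2\sum_{l=1}^s\langle\mathcal V_l,\mathcal X^*\rangle^2>\theta\Big)=o(1).$$

**Posterior Moment Matrices.** For $j\in\{0,1,2,3\}^d$, let $\psi_j(x)$ be the vector of monomials $\chi_S=\prod_k\prod_{i\in S_k}x_{k,i}$ with $|S_k|=j_k$ for all $k$. These are orthonormal under $\pi$. Let $\mathcal P_j$ be their span, with the $L^2(\pi)$ norm. For a finite measure $\nu$, define
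$$\Theta_\nu(j)=\Big\|\int\psi_j\psi_j^\top d\nu\Big\|=\max_{f\in\mathcal P_j,\ \|f\|=1}\int f^2\,d\nu .$$
In particular, $\Theta_\nu(0)$ is the total mass of $\nu$.

The first lemma bounds the cost of raising a degree when $\nu$ has bounded density.

**Lemma 1 (Raising the Degree).** *Suppose $\nu\le e^\theta\pi$ with $\theta\ge1$, and $j_k\le2$. Then*
$$\Theta_\nu(j+\mathbf 1_{\{k\}})\le C\theta\log p\cdot\big(\Theta_\nu(j)+1\big).$$

The second lemma describes how queries couple different degrees. For $K\subseteq\{k:j_k\ge1\}$, let $j^K=j-\mathbf 1_K+\mathbf 1_{K^c}$.

**Lemma 2 (Multiplying by Queries).** *Let $j\in\{0,1,2\}^d$ and $g_1,\dots,g_s\in\mathcal P_j$, and let $\mathcal V_1,\dots,\mathcal V_s$ be orthonormal. Then*
$$\int\Big(\sum_lg_l(x)\langle\mathcal V_l,\mathcal X(x)\rangle\Big)^2d\nu\le\frac CN\sum_{K}\min(s,p^{|K|})\,\Theta_\nu(j^K)\cdot\sum_l\|g_l\|^2 .$$

**Unlimited Adaptivity.** The last lemma lets us bound the effect of all queries using only the final posterior. As a result, the number of rounds does not enter the bound.

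**Lemma 3 (A Matrix Martingale Bound).** *Let $W$ be a Brownian motion for a filtration $(\mathcal F_t)_{t\le s}$. Let $\widehat H_t$ be a bounded measurable process of symmetric $D\times D$ matrices, not necessarily adapted, with $\int_0^s\widehat H_t^2dt\preceq VI$ almost surely. Let $H$ be progressively measurable with $H_t=\mathbb E[\widehat H_t\mid\mathcal F_t]$. Then for every $q\ge2$,*
$$\mathbb E\Big\|\int_0^sH_t\,dW_t\Big\|^q\le C_q\,D\,V^{q/2},$$
*where $C_q$ depends only on $q$.*

The proof of Theorem 3 tracks the degrees $\mathbf 1$ and $2\cdot\mathbf 1_J$ for $J\subseteq[d]$. By Lemma 2, the second family controls the growth of the first. By Lemmas 1 and 2, the first controls the growth of the second. Condition (2) makes this loop contract.

## 6. Conclusion and Discussions

We determined the optimal trade-off between samples and queries in rank-one tensor regression, from $p$ queries up to $p^{(d+1)/2}$. The result proves the threshold $p^{d/2}$ for this class of algorithms without any conjecture, and it shows that fast iterative methods need over-parameterization to attain it.

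Three problems remain open. We do not know the exact trade-off for $s>p^{(d+1)/2}$. Our matching upper bound is for rank one, and the sharp dependence on the true rank is unknown. Finally, Algorithm 1 does not keep a low Tucker rank iterate, so the rank requirements in Corollary 1 are necessary but may not be sufficient for RGD or RGN.

# Supplement

## A. Proofs in Section 3

### A.1 Proof of Theorem 1 and Remark 3

We may assume that $\varepsilon$ is small. Since an algorithm can ignore samples, we may also assume $\tilde n\ge\frac12p^{-\varepsilon}n_*(s)$. Append $\widehat{\mathcal X}$ as a last query, apply Gram–Schmidt, and pad if needed. This gives $s+1$ orthonormal queries whose span contains $\widehat{\mathcal X}$. It suffices to show that $\sum_l\langle\mathcal V_l,\mathcal X^*\rangle^2\to0$ in probability.

**Step 1 (Choice of $\theta$).** Let $h=\lfloor d/2\rfloor$ and $\theta=s\,n_*(s)/N$. Then $\theta=1$ if $s\le p^h$. If $s>p^h$, then $\theta=\sqrt{s/p^h}$ for odd $d$ and $\theta=s/p^h$ for even $d$. In every case $1\le\theta\le\sqrt p$. We claim that
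$$n_*(s)\min(s,p^k)/N\le\theta^{\min(1,2k-d)},\qquad k=0,\dots,d. \tag{3}$$
The left side is always at most $\theta$. This proves (3) when $2k>d$ or $s\le p^h$. Otherwise $k\le h$ and $s>p^h$, and the left side equals $p^{k-h}\theta^{2h-d}\le\theta^{2k-d}$.

Since $n_*(s)\ge p^{d/2}$, we also have
$$\theta^2/\tilde n\to0. \tag{4}$$

For Remark 3, take $\theta=s^{1/(d+1)}\in[\sqrt p,p]$ and replace $n_*(s)$ by $N\theta^{-d}$. The left side of (3) is then at most both $\theta$ and $p^k\theta^{-d}\le\theta^{2k-d}$. Moreover, $\theta^{d+2}/N$ is polynomially small, so (4) holds for small $\varepsilon$. The rest of the proof uses only (3) and (4).

**Step 2 (An Auxiliary Experiment).** Let $\rho=(1+\sigma^2)^{-1/2}$ and $\tilde y=\rho y$. Then $\tilde y\sim N(0,I_n)$ is independent of $\mathcal X^*$. Given $(\mathcal X^*,y)$, the covariates are independent with
$$\mathcal A_i\sim N\big(\rho\tilde y_i\mathcal X^*,\ I-\rho^2\mathcal X^*\mathcal X^{*\top}\big). \tag{5}$$
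Define an auxiliary experiment by replacing this covariance with $I$. Put $\beta_l=\rho\langle\mathcal V_l,\mathcal X^*\rangle$. In the auxiliary experiment, the answers are $w_l=\beta_l\tilde y+g_l$ with i.i.d. $g_l\sim N(0,I_n)$.

The components of $w_l$ orthogonal to $\tilde y$ are independent noise and can be treated as private randomness. Given $y$, we are therefore in the setting of Theorem 3 with $\lambda=\rho\|\tilde y\|$. With probability $1-o(1)$, $\lambda^2\in[\tilde n/2,2\tilde n]$. On that event, (3) gives (2) for $s+1$ queries, with $\varepsilon/2$ in place of $\varepsilon$. So in the auxiliary experiment, with probability $1-o(1)$,
$$\sum_l\langle\mathcal V_l,\mathcal X^*\rangle^2\le\frac{2\theta}{\tilde n}\to0,\qquad b:=\sum_l\beta_l^2\le\bar b:=\frac{2\theta}n. \tag{6}$$

**Step 3 (Comparison of the Experiments).** Each query is determined by earlier answers. Hence, given $(\mathcal X^*,y)$ and the private randomness, the joint density of the answers is the density for fixed queries, evaluated at the realized ones. For fixed queries, each sample has covariance $I-\beta\beta^\top$ under (5) and $I$ in the auxiliary experiment. On $\{b<1\}$, the ratio of the true density to the auxiliary density is thus
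$$\Lambda=(1-b)^{-n/2}\exp\Big(-\frac{\|\xi\|^2}{2(1-b)}\Big),\qquad \xi=\sum_l\beta_lg_l .$$

Work in the auxiliary experiment. Let $\beta_l'=\beta_l\,1\{\sum_{m\le l}\beta_m^2\le\bar b\}$, which is predictable, and let $\xi_l=\sum_{m\le l}\beta_m'g_m$. Then $\Xi_l=\|\xi_l\|^2-n\sum_{m\le l}\beta_m'^2$ is a martingale. Its $l$th increment has conditional variance $4\beta_l'^2\|\xi_{l-1}\|^2+2n\beta_l'^4$. By Doob's inequality, its final value $\Xi$ satisfies
$$\mathbb E\,\Xi^2\le4\bar b\,\mathbb E\max_l\|\xi_l\|^2+2n\bar b^2\le18n\bar b^2 .$$
On $\{b\le\bar b\}$ we have $\|\xi\|^2=nb+\Xi$. Using $-\log(1-b)\ge b$ and $\bar b\le1/2$, we get
$$\log\Lambda\ge-n\bar b^2-|\Xi|.$$
By (4), $n\bar b^2\to0$. Hence $\Lambda\ge1-o(1)$ with auxiliary probability $1-o(1)$. The joint laws of $\mathcal X^*$ and the transcript in the two experiments are therefore $o(1)$ apart in total variation, and (6) also holds in the true experiment.

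The bound on the squared error follows from $\|\widehat{\mathcal X}-\mathcal X^*\|_{\rm F}^2\ge1-\langle\widehat{\mathcal X},\mathcal X^*\rangle^2/\|\widehat{\mathcal X}\|_{\rm F}^2$. ■

### A.2 Proof of Theorem 2

The query count and running time are immediate. Let $\ell=\log p$, let $m$ be the batch size, and let $\tilde m=\rho^2m$. By assumption, $\tilde m\ge32\ell^{d+3}n_*(s)$.

**Step 1 (Signal Strength).** By (5), each batch satisfies
$$\frac{\sum_iy_i\mathcal A_i}{(\sum_iy_i^2)^{1/2}}=\lambda'\mathcal X^*+\mathcal G,\qquad\lambda'=\rho\|\tilde y\|-\big(1-\sqrt{1-\rho^2}\big)\langle\mathcal G,\mathcal X^*\rangle,$$
where $\mathcal G$ is standard Gaussian and $\tilde y$ is restricted to the batch. With probability $1-o(1)$, $\lambda'\ge\sqrt{\tilde m}/4$ in all batches.

After the rotations, each factor $u_l$ of $\mathcal X^*$ is uniform on the sphere. Its first $q_l$ coordinates have squared norm at least $q_l/(p\ell)$ with probability $1-O(\ell^{-1/2})$. Fix $k$. With probability $1-o(1)$, every batch then gives $\mathbf B=\mu' ab^\top+\mathbf G$. Here $a$ and $b$ are unit vectors common to all batches, $\mathbf G$ is standard Gaussian, and
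$$\mu'\ge\mu:=\big(\ell^3\sqrt{D_1D_2}\big)^{1/2}.$$
The vector $a$ is a rank-one tensor whose mode-$k$ factor is $u_k$.

**Step 2 (Power Iteration).** Each product uses a fresh batch, so its noise is a standard Gaussian vector. With probability $1-o(1)$, every such vector has norm at most twice the square root of its dimension, and has component at most $2\sqrt\ell$ along the signal direction.

Let $\alpha=|\langle w,a\rangle|$ and suppose $\alpha\ge(D_1\ell)^{-1/2}$. This holds initially with probability $1-o(1)$. Then $\mu\alpha\ge\ell\ge4\sqrt\ell$, so $\cot\angle(z,b)\ge\mu\alpha/(4\sqrt{D_2})$, where angles are taken between lines. Therefore
$$|\langle z,b\rangle|\ge\tfrac1{\sqrt2}\min\Big(1,\frac{\mu\alpha}{4\sqrt{D_2}}\Big).$$
For large $p$, this gives $\mu|\langle z,b\rangle|\ge4\sqrt\ell$. The next iterate $w'$ thus satisfies
$$\cot\angle(w',a)\ge\frac{\mu|\langle z,b\rangle|}{4\sqrt{D_1}}\ge\frac1{24}\min\big(\ell^{3/2},\ell^3\alpha\big).$$
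In particular, $|\langle w',a\rangle|\ge\min(1/\sqrt2,2\alpha)$. After $T-1$ steps we have $\alpha\ge1/\sqrt2$, and the last step gives $\cot\angle(w',a)\to\infty$.

**Step 3 (Output).** By Wedin's perturbation theorem, $\hat u_k=\pm u_k+o(1)$ for every $k$. Hence $|\langle\widehat{\mathcal U},\mathcal X^*\rangle|\to1$. Given $\widehat{\mathcal U}$, the final average has mean $\langle\widehat{\mathcal U},\mathcal X^*\rangle$ and variance at most $(2+\sigma^2)/m\to0$. ■

## B. Proofs in Section 4

### B.1 Proof of Corollary 1

We apply Theorem 1 with $s\le CT\cdot df$, padding $s$ up to $p$ if needed.

For part 1, $s\le p^{1+o(1)}$ gives $n_*(s)\ge N/s\ge p^{d-1-o(1)}$.

For part 2, suppose $s\le p^{\lceil d/2\rceil-c}$ along a subsequence, for some $c>0$. Then $n_*(s)\ge p^{d/2+c/2}$, which contradicts success with $n\le p^{d/2+o(1)}$. The bound on $r$ follows from $df=r^d+dpr$.

For part 3, suppose $n\le p^{d/2+1/6-c}$ along a subsequence. Then $s\le p^{d/2+1/6}$ for large $p$. This gives $n_*(s)\ge p^{d/2+1/6}$, again a contradiction. ■

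## C. Proofs in Section 5

### C.1 Proof of Lemma 1

Let $f\in\mathcal P_{j+\mathbf 1_{\{k\}}}$ have norm one, and let $a=j_k+1\le3$. Let $U$ be a uniformly random subset of $[p]$. Let $f_U$ collect the monomials of $f$ that have exactly one mode-$k$ variable in $U$. Each monomial is kept with probability $a2^{-a}$, so $f=(2^a/a)\,\mathbb E_Uf_U$. By Jensen's inequality, it suffices to bound $\int f_U^2d\nu$ for fixed $U$.

Write $f_U=\sum_{i\in U}x_{k,i}g_i$. Here $g_i\in\mathcal P_j$, the $g_i$ do not involve $(x_{k,i})_{i\in U}$, and $\sum_i\|g_i\|^2\le1$. Conditioning on the other variables, Hoeffding's inequality gives
$$\pi\Big(f_U^2>2u\sum_ig_i^2\Big)\le2e^{-u}.$$
Also $f_U^2\le p^{3d}$ pointwise. Hence
$$\int f_U^2\,d\nu\le2u\,\Theta_\nu(j)+2p^{3d}e^{\theta-u}.$$
Take $u=\theta+3d\log p+1$. ■

### C.2 Proof of Lemma 2

Let $P$ be the projector onto the span of the $\mathcal V_l$. The matrix $\mathrm{tr}_KP$ is positive semidefinite, has trace $s$, and is at most $p^{|K|}I$. Hence
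$$\|\mathrm{tr}_KP\|\le\min(s,p^{|K|}),\qquad\|\mathrm{tr}_KP\|_{\rm F}^2\le s\min(s,p^{|K|}). \tag{7}$$

Multiplying $\chi_S$ by $\prod_kx_{k,i_k}$ removes $i_k$ from $S_k$ if it is present, and adds it otherwise. Group the terms by the set $K$ of modes in which a removal occurs. This gives
$$\sum_lg_l\langle\mathcal V_l,\mathcal X\rangle=N^{-1/2}\sum_KF_K,\qquad F_K\in\mathcal P_{j^K}.$$

Fix $K$ and write $i=(i_K,i')$. For $S'$ with sizes $j-\mathbf 1_K$, let $G_{S'}(l,i_K)$ be the coefficient of $g_l$ at $S'\cup i_K$. Set it to zero if $i_k\in S'_k$ for some $k\in K$. Define
$$c(S',i')=\sum_{l,i_K}\mathcal V_l(i_K,i')\,G_{S'}(l,i_K).$$
Then $F_K=\sum c(S',i')\chi_{S'\cup i'}$, where the sum is over pairs with $i_k\notin S'_k$ for all $k\notin K$.

Each monomial arises from at most $3^d$ pairs. The matrix with rows $(l,i_K)$, columns $i'$ and entries $\mathcal V_l(i_K,i')$ has Gram matrix $\mathrm{tr}_KP$. Each coefficient of $g_l$ appears at most $2^d$ times among the $G_{S'}$. Therefore
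$$\|F_K\|^2\le3^d\,\|\mathrm{tr}_KP\|\sum_{S'}\|G_{S'}\|^2\le6^d\min(s,p^{|K|})\sum_l\|g_l\|^2 .$$
The lemma follows from $\int F_K^2d\nu\le\Theta_\nu(j^K)\|F_K\|^2$ and Cauchy–Schwarz over $K$. ■

### C.3 Proof of Lemma 3

For a random matrix $Y$, write $\|Y\|_q^q=\mathbb E\,\mathrm{tr}|Y|^q$. We use two results of Pisier and Xu (1997), the noncommutative Burkholder–Gundy and Stein inequalities. For $q\ge2$ and finite sequences of symmetric random matrices, they state the following, with constants independent of the dimension.

(a) If $(d_i)$ are martingale differences, then $\|\sum_id_i\|_q\le C_q\|(\sum_id_i^2)^{1/2}\|_q$.

(b) If $(a_i)$ are arbitrary and $\mathbb E_i$ are conditional expectations on increasing $\sigma$-fields, then $\|(\sum_i(\mathbb E_ia_i)^2)^{1/2}\|_q\le C_q\|(\sum_ia_i^2)^{1/2}\|_q$.

Partition $[0,s]$ dyadically into cells of length $\delta$. On each cell, let $H^\delta$ be the conditional expectation, at the left endpoint, of the average of $\widehat H$ over that cell. The square of an average is at most the average of the squares, in the semidefinite order. So (b) gives
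$$\Big\|\Big(\int(H^\delta_t)^2dt\Big)^{1/2}\Big\|_q\le C_qD^{1/q}V^{1/2}.$$

Apply (a) to the increments of $\int H^\delta dW$ along finer and finer partitions. The sums of squared increments converge to $\int(H_t^\delta)^2dt$ in every moment. This proves the claim for $H^\delta$.

Finally, $H^\delta$ is the orthogonal projection of $H$ onto the adapted step processes of the partition. Thus $H^\delta\to H$ in $L^2(dt\times d\mathbb P)$ as $\delta\to0$, and Fatou's lemma completes the proof. ■

### C.4 Proof of Theorem 3

We may assume $\varepsilon\le1$.

**Step 1 (Frozen Likelihoods).** Embed the observations in continuous time. For $t\in(l-1,l]$, let $\beta_t(x)=\langle\mathcal V_l,\mathcal X(x)\rangle$. Under $\mathbb P$, we draw $x^*\sim\pi$ and observe
$$dW_t=\lambda\beta_t(x^*)\,dt+dB_t,$$
where $B$ is a Brownian motion. The $l$th answer is $W_l-W_{l-1}$. Let $\mathcal F_t$ be generated by $W$ up to time $t$ and the private randomness. Let $\mathbb Q$ be the law under which $W$ itself is a Brownian motion. The likelihood ratio of $x$ with respect to $\mathbb Q$ is
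$$L_t(x)=\exp\Big(\lambda\int_0^t\beta_u(x)\,dW_u-\frac{a_t(x)}2\Big),\qquad a_t(x)=\lambda^2\int_0^t\beta_u(x)^2\,du .$$
Our goal is $\mathbb P(a_s(x^*)>\theta)=o(1)$.

Let $\tau(x)$ be the first time at which $L_t(x)=e^\theta$, or $s$ if there is none. Define
$$\nu_t(x)=\pi(x)L_{t\wedge\tau(x)}(x).$$
Then $\nu_t\le e^\theta\pi$. Under $\mathbb Q$, each $\nu_t(x)$ is a bounded continuous martingale with
$$d\nu_t(x)=\lambda\beta_t(x)\,1\{t<\tau(x)\}\,\nu_t(x)\,dW_t . \tag{8}$$

We track the degrees $j=\mathbf 1$ and $j=2\cdot\mathbf 1_J$ for $J\subseteq[d]$. Set
$$r_{\mathbf 1}=\theta,\qquad r_{2\cdot\mathbf 1_J}=\theta^{2|J|-d+1},\qquad B_j=2\max(1,r_j).$$
Initially $\Theta_{\nu_0}(j)=1<B_j$. Let $\zeta$ be the first time at which $\Theta_{\nu_t}(j)=B_j$ for some tracked $j$, or $s$ if there is none. Write $\nu=\nu_\zeta$ and $\Theta=\Theta_\nu$. By continuity, $\Theta(j)\le B_j$ for every tracked $j$. In particular, $\Theta(0)\le2$.

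**Step 2 (A Pathwise Bound).** Fix a tracked $j$ and a sample path. Consider any measurable family $g_t\in\mathcal P_j$ with $\int_0^s\|g_t\|^2dt\le1$, and let
$$F(x)=\int_0^{\zeta\wedge\tau(x)}g_t(x)\beta_t(x)\,dt .$$
We claim that for large $p$,
$$\lambda^2\int F^2\,d\nu\le p^{-\varepsilon/2}\,r_j . \tag{9}$$

For an interval $I$, let $F_I=\int_Ig_t\beta_t\,dt$. Then $F_I=\sum_l\bar g_l\langle\mathcal V_l,\mathcal X\rangle$ with $\bar g_l=\int_{I\cap(l-1,l]}g_t\,dt$, and $\sum_l\|\bar g_l\|^2\le\int_I\|g_t\|^2dt$. Lemma 2 gives
$$\lambda^2\int F_I^2\,d\nu\le C\,\Gamma_j\int_I\|g_t\|^2dt,\qquad\Gamma_j:=\sum_K\kappa_{|K|}\Theta(j^K).$$

Subdivide $[0,s]$ dyadically through $R=O(\log p)$ generations, until the cells have length at most $p^{-3d}$. Every initial segment is a union of at most $R+1$ dyadic intervals and part of one cell. Since $|\beta_t|\le1$, Cauchy–Schwarz gives
$$F(x)^2\le(R+2)\Big(\sum_{I\text{ dyadic}}F_I(x)^2+p^{-3d}\int_0^sg_t(x)^2dt\Big).$$
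The intervals of each generation are disjoint, so
$$\lambda^2\int F^2d\nu\le C\log^2p\cdot\big(\Gamma_j+\lambda^2p^{-3d}B_j\big).$$
We have $\lambda^2\le N$ by (2), and $B_j\le2p^{d-1}r_j$. The last term in the bracket is therefore at most $2p^{-d}r_j$. It remains to bound $\Gamma_j$.

*Case $j=\mathbf 1$.* Here $j^K=2\cdot\mathbf 1_{K^c}$. With $k=|K|$, we have $\Theta(j^K)\le2\theta^{\max(0,\,d-2k+1)}$. Since $\min(1,2k-d)+\max(0,d-2k+1)=1$, condition (2) gives
$$\Gamma_j\le Cp^{-\varepsilon}\theta .$$

*Case $j=2\cdot\mathbf 1_J$.* Here $K\subseteq J$ and $j^K=\mathbf 1+2\cdot\mathbf 1_{J\setminus K}$. Starting from $\Theta(\mathbf 1)\le2\theta$, repeated use of Lemma 1 gives
$$\Theta(j^K)\le C(\theta\log p)^{2(|J|-k)}\,\theta .$$
Since $\kappa_k\le p^{-\varepsilon}\theta^{2k-d}$, we obtain
$$\Gamma_j\le Cp^{-\varepsilon}(\log p)^{2d}\,\theta^{2|J|-d+1}.$$

This proves (9) in both cases.

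**Step 3 (The Barriers Are Rarely Reached).** Fix a tracked $j$, write $\psi=\psi_j$, and let $M=\int\psi\psi^\top d\nu$. By (8) and optional stopping, $M=I+\int_0^sH_t\,dW_t$, where $H_t=\mathbb E_{\mathbb Q}[\widehat H_t\mid\mathcal F_t]$ and
$$\widehat H_t=\lambda\int\psi\psi^\top\beta_t\,1\{t<\zeta\wedge\tau(x)\}\,d\nu(x).$$
Identify elements of $\mathcal P_j$ with their coefficient vectors. For a unit vector $f$, duality, Cauchy–Schwarz and (9) give
$$\int_0^s\|\widehat H_tf\|^2dt=\lambda^2\sup_g\Big(\int fF\,d\nu\Big)^2\le B_j\,p^{-\varepsilon/2}r_j\le p^{-\varepsilon/2}B_j^2 .$$
So Lemma 3 applies with $V=p^{-\varepsilon/2}B_j^2$ and $D\le p^{2d}$. If $\Theta(j)=B_j$, then $\|M-I\|\ge B_j/2$. Markov's inequality with a large fixed $q$, followed by a union bound over the tracked degrees, yields
$$\mathbb Q(\zeta<s)=o(1). \tag{10}$$

**Step 4 (Information Collected before Stopping).** For $\emptyset\ne J\subseteq[d]$, define
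$$\Delta_J=\int\bigotimes_{k\in J}(x_kx_k^\top-I)\,d\nu .$$
With $j=2\cdot\mathbf 1_J$, we have $\|\Delta_J\|_{\rm F}^2=2^{|J|}\|\int\psi_j\,d\nu\|^2$. The vector $\int\psi_j\,d\nu_t$ is a $\mathbb Q$-martingale that starts at zero. Itô's isometry, conditional Jensen and the duality used in Step 3 give
$$\mathbb E_{\mathbb Q}\Big\|\int\psi_j\,d\nu\Big\|^2\le\mathbb E_{\mathbb Q}\,\lambda^2\sup_g\Big(\int F\,d\nu\Big)^2\le2p^{-\varepsilon/2}r_j .$$
The last inequality uses (9) and $\Theta(0)\le2$. Hence
$$\mathbb E_{\mathbb Q}\|\Delta_J\|_{\rm F}\le C\,\theta^{(2|J|-d+1)/2}. \tag{11}$$

Let $\varsigma=\zeta\wedge\tau(x^*)$, and let $P$ be the projector onto the span of all queries. By a change of measure at the stopping time $\zeta\wedge\tau(x)$,
$$\mathbb E_{\mathbb P}\,a_\varsigma(x^*)=\mathbb E_{\mathbb Q}\int a_{\zeta\wedge\tau(x)}(x)\,d\nu(x)\le\lambda^2\,\mathbb E_{\mathbb Q}\int\|P\mathcal X(x)\|^2\,d\nu(x).$$
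Expanding $\mathcal X\mathcal X^\top=N^{-1}\bigotimes_k\big(I+(x_kx_k^\top-I)\big)$ gives
$$N\int\|P\mathcal X\|^2d\nu=s\,\Theta(0)+\sum_{J\ne\emptyset}\langle\mathrm{tr}_{J^c}P,\Delta_J\rangle .$$
By (2), $\kappa_d=\lambda^2s/N\le p^{-\varepsilon}\theta$ and $\kappa_{d-|J|}\le p^{-\varepsilon}\theta^{d-2|J|}$. Combining these with (7) and (11),
$$\mathbb E_{\mathbb P}\,a_\varsigma(x^*)\le2\kappa_d+C\sum_{J\ne\emptyset}\sqrt{\kappa_d\,\kappa_{d-|J|}}\ \theta^{(2|J|-d+1)/2}\le Cp^{-\varepsilon}\theta . \tag{12}$$

**Step 5 (Conclusion).** We show that $\varsigma=s$ with probability $1-o(1)$. First, by a change of measure, $\Theta(0)\le2$ and (10),
$$\mathbb P\big(\zeta<s,\ \zeta\le\tau(x^*)\big)\le\mathbb E_{\mathbb Q}\big[\Theta(0)\,1\{\zeta<s\}\big]=o(1).$$

Next, under $\mathbb P$ we have $\log L_t(x^*)=a_t(x^*)/2+Z_t$, where $Z$ is a martingale with quadratic variation $a_t(x^*)$. If $\tau(x^*)<s$ and $\tau(x^*)\le\zeta$, then $\log L_\varsigma(x^*)=\theta$. This requires $a_\varsigma(x^*)\ge\theta$ or $Z_\varsigma\ge\theta/2$. By (12), Markov's inequality and Chebyshev's inequality, these events have total probability at most $Cp^{-\varepsilon}$.

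Hence $\mathbb P(\varsigma<s)=o(1)$. One more use of (12) gives
$$\mathbb P\big(a_s(x^*)>\theta\big)\le\mathbb P(\varsigma<s)+\mathbb P\big(a_\varsigma(x^*)>\theta\big)=o(1).$$
Since $a_s(x^*)=\lambda^2\sum_l\langle\mathcal V_l,\mathcal X^*\rangle^2$, the theorem follows. ■
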